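\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eP}{\mathbb{P}}
\newcommand{\eQ}{\mathbb{Q}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\iS}{\mathcal{S}}
\newcommand{\iE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assume}{Assumption}

\title{Emergence of a phylogeny in a large fragmented population:\\ From adaptive dynamics to macroevolution}
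\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a metapopulation of $K$ patches whose dominant traits, in $\R^d$ with $d\ge3$, follow the canonical diffusion of adaptive dynamics and spread by migration. Migrants establish less easily in a patch whose trait differs from theirs. The model contains no notion of species and no speciation event.

We prove that when $K$ is large and gene flow is strong, the patches gather into reproductively isolated clusters. On an explicit, exponentially long timescale, the trait distribution converges to a branching diffusion whose particles are these species. In the neutral case the limit is a Yule tree carrying Brownian traits, the basic model of comparative phylogenetics.

In general, a species splits at a rate that depends on its trait but not on its range, and its range is divided at a uniform point. Its trait follows the canonical diffusion, with an effective population size proportional to its range. Under weak competition between species, ranges follow a Wright--Fisher diffusion with selection, which produces extinctions. All coefficients are computed from the microscopic parameters.
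\end{abstract}

\section{Introduction}

Species differ in their traits, and close relatives tend to differ least. Explaining this pattern from what happens within populations is a long-standing aim of evolutionary theory \cite{Rol23}. The models in use treat the two ends of the problem separately.\\

At the macroevolutionary end, a species is a particle. It splits at a constant rate, which gives a Yule tree, and its trait moves along the branches as a Brownian motion \cite{Edw70,Fel85} or an Ornstein--Uhlenbeck process \cite{Han97}. Refined versions let diversification depend on the trait \cite{Fit10}, or give each species an abundance that drifts and is divided at random upon speciation \cite{EH11}. In all of them, the existence of species and the law of their splitting are postulated.\\

At the microevolutionary end, Lande \cite{Lan76} and Champagnat \& Lambert \cite{CL07} derived diffusions for the trait of one panmictic population. Lambert, Leman, Morlon \& Tchouanti \cite{LLMT} pointed out that panmixia is untenable over the times at which speciation takes place. They connected $K$ finite populations by migration and obtained, as $K\to\infty$, a canonical equation of McKean--Vlasov type. In that limit the trait distribution evolves deterministically, so the random tree of the macroevolutionary models does not appear.

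A third line of work lets species emerge from a single rule: gene flow decreases with dissimilarity. It goes back to Higgs \& Derrida \cite{HD91}, and to Gavrilets, Acton \& Gravner \cite{GAG00} for metapopulations. Waiting times to speciation have been computed for two populations \cite{Gav00,YI13}. Mathematical studies have described genetic distances in a metapopulation \cite{MS19}, a random graph of interbreeding populations \cite{BDL19}, and the stability of species complexes under a feedback of divergence on migration \cite{LSW25}. Couvert et al.\ \cite{Cou24} review these models and argue that macroevolutionary predictions should be drawn from them. We know of no theorem in which a population model without built-in speciation converges to a phylogeny with traits evolving along it.\\

We prove such a theorem for the model of \cite{LLMT}, with a migration rate that decreases with trait distance. One dimensionless number $\kappa$ compares the distance needed for reproductive isolation with the spread of traits within a species. As $K\to\infty$ and $\kappa\to\infty$, at arbitrary relative speeds, the trait distribution converges to a process with finitely many atoms, which move, split and disappear (Theorem~\ref{theo:main}). The limit contains the Yule--Brownian model as its neutral case. It also gives microscopic counterparts of the refinements above, and shows where they should be modified. For instance, the Ornstein--Uhlenbeck pull on a species is proportional to its range.

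The proof uses three known ideas. The first is the lookdown construction of Donnelly \& Kurtz \cite{DK96}, which remains valid for symmetric trait-dependent rates \cite[Section 4.4]{EK19} and reduces the neutral problem to finitely many patches. The second is Wright's observation that an allele frequency conditioned on non-fixation becomes uniform \cite{Wri31}, which explains the way ranges are divided. The third is Dawson's treatment of selection by a change of measure \cite{Daw78}. The main new step is the description of a whole sample of patches during the exponentially rare excursion that separates two of them (Lemma~\ref{lem:exc}).\\

Section~\ref{sec:model} introduces the model and Section~\ref{sec:time} identifies the timescale of speciation. Section~\ref{sec:finite} treats finitely many patches. The main theorem and its consequences are in Section~\ref{sec:large}. All proofs are gathered in Section~\ref{sec:proofs}.

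\section{Modeling assumptions}\label{sec:model}

There are $K$ patches, each containing $N\ge2$ individuals, and patch $i$ has dominant trait $x^i\in\R^d$. Selection is given by a log-fitness $F$. A single individual with trait $y$ takes over a patch with trait $x$ with probability
\[
\alpha(y,x)=\Big(\sum_{j=0}^{N-1}e^{-j(F(y)-F(x))}\Big)^{-1}.
\]
The traits evolve by two mechanisms.
\begin{itemize}
\item \textbf{Mutation and fixation.} Between migration events, the patches follow independent canonical diffusions
\begin{equation}\label{eq:canon}
dx^i_t=\frac{N-1}{2}\,\sigma^2\nabla F(x^i_t)\,dt+\sigma\,dB^i_t .
\end{equation}
\item \textbf{Migration and fixation.} For $i\neq j$, patch $i$ takes the trait of patch $j$ at rate $\frac{N^2}{K}\lambda(x^i,x^j)\,\alpha(x^j,x^i)$.
\end{itemize}
This is the $K$-patch system behind the canonical equation of \cite[Section 5.2]{LLMT}, for a homogeneous metapopulation with isotropic mutations. It corresponds to taking their limits of rare and small mutations with $K$ fixed, and we adopt it as our model.

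Reproductive isolation enters through $\lambda$. Up to two small corrections, specified in Assumption~\ref{ass:scaling}, we take
\[
\lambda(x,y)=\lambda_0\,\phi(|x-y|/R),
\]
where $R$ is the trait distance over which gene flow is lost.

\begin{assume}\label{ass:phi}
We have $d\ge3$. The function $\phi:[0,\infty)\to[0,1]$ is Lipschitz and nonincreasing, with $\phi(0)=1$ and $\int_{\R^d}\phi(|z|)\,dz<\infty$.
\end{assume}

It follows that $\phi(r)\le C\min(1,r^{-d})$, so that
\[
I:=\int_0^\infty\sqrt{\phi(r)}\,dr\in(0,\infty).
\]
For example, $I=2/3$ for $\phi(r)=(1-r)_+$, and $I=\sqrt{\pi/2}$ for $\phi(r)=e^{-r^2}$. The quantities $N$, $d$ and $\phi$ are fixed throughout, while $K,\lambda_0,R,\sigma$ may vary.

\section{The timescale of speciation}\label{sec:time}

Take $F$ constant and consider two patches that exchange migrants only with each other. In the space unit $R$ and the time unit $R^2/\sigma^2$, their trait difference is a Brownian motion $W$ with generator $\Delta$, sent back to $0$ at rate $\kappa^2\phi(|W|)$, where
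\[
\kappa:=R\sqrt{\frac{2N\lambda_0}{K\sigma^2}} .
\]
The probability that it is never sent back is $h_\kappa(z)$, where $z$ is the starting point and
\begin{equation}\label{eq:h}
h_k(z):=\E_z\Big[\exp\Big(-k^2\int_0^\infty\phi(|W_s|)\,ds\Big)\Big].
\end{equation}
This is the radial solution of $\Delta h=k^2\phi h$ that tends to $1$ at infinity.

\begin{prop}\label{prop:h}
Under Assumption~\ref{ass:phi}, $\log h_\kappa(0)\sim-I\kappa$ as $\kappa\to\infty$. Moreover, if $k^2=\kappa^2+2\kappa c$, then $h_k(0)/h_\kappa(0)\to e^{-Ic}$, uniformly for $c$ in bounded sets.
\end{prop}

In the original units, two similar patches are brought together at a rate close to $2N\lambda_0/K$, and each time they escape for good with probability $h_\kappa(0)$. We therefore define the macroevolutionary units of time and trait by
\begin{equation}\label{eq:TL}
T:=\frac{K}{6N\lambda_0\,h_\kappa(0)}=\frac{K}{N\lambda_0}\,e^{(I+o(1))\kappa},\qquad L:=\sigma\sqrt T .
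\end{equation}
The constant $6$ will make the speciation rate equal to $1$.

We now add three forces, each with the strength at which it becomes visible in these units: a dependence $\psi$ of gene flow on the trait, a small rate $\delta$ of takeover regardless of distance, and a fitness landscape $V$.

\begin{assume}\label{ass:scaling}
The parameters vary along a sequence on which $\kappa\to\infty$, and
\[
\lambda(x,y)=\lambda_0\Big(1+\frac2\kappa\,\psi\Big(\frac{x+y}{2L}\Big)\Big)\phi\Big(\frac{|x-y|}{R}\Big)+\frac{\delta K}{2NT},
\qquad F(x)=\frac{2\,V(x/L)}{K(N-1)} .
\]
Here $\delta\ge0$, the function $\psi:\R^d\to\R$ is bounded and Lipschitz, and $V$ is of class $C^2$ with bounded second derivatives. They do not vary along the sequence.
\end{assume}

When $\psi$, $\delta$ and $V$ vanish, the only requirement is $\kappa\to\infty$. Set $X^i_t:=x^i_{tT}/L$ and
\[
a:=\frac RL=\kappa\sqrt{3h_\kappa(0)},\qquad b(y):=e^{-I\psi(y)} .
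\]
By Proposition~\ref{prop:h}, $a$ is exponentially small in $\kappa$. The rescaled traits satisfy $dX^i_t=K^{-1}\nabla V(X^i_t)\,dt+dB^i_t$, and patch $i$ copies patch $j$ at rate
\begin{equation}\label{eq:rate}
\frac{q(X^i,X^j)+\delta}{2}\;A\Big(\frac{V(X^j)-V(X^i)}{K}\Big),
\end{equation}
where
\[
q(x,y):=\frac{\kappa^2+2\kappa\,\psi(\frac{x+y}2)}{a^2}\,\phi\Big(\frac{|x-y|}a\Big),
\qquad A(s):=N\Big(\sum_{j=0}^{N-1}e^{-2js/(N-1)}\Big)^{-1}.
\]
Note that $0<A<N$ and $A(0)=A'(0)=1$. When $V=0$, these dynamics depend on $K$ only through the number of patches. With $n$ patches, we call them the \emph{$n$-patch system}.

\section{Splitting of a finite set of patches}\label{sec:finite}

In this section $V=0$ and the number of patches is fixed. We first say how species are read from a configuration of traits. Let
\[
w:=\frac{\log^2\kappa}{\kappa},\qquad M:=\kappa^3 .
\]

\begin{defn}
Two rescaled traits are \textsc{close} if their distance is at most $aw$, and \textsc{far} if it is at least $aM$. A configuration $x\in(\R^d)^n$ is \textsc{resolved} if any two of its traits are close or far.
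\end{defn}

Gene flow is asymptotically unimpeded between close patches, since $\phi(w)\to1$, and it is negligible between far patches. In a resolved configuration, closeness is an equivalence relation for large $\kappa$, and its classes are the species.

Let $E_n$ be the set of pairs $(y,\pi)$, where $\pi$ is a partition of $\{1,\dots,n\}$ and $y\in(\R^d)^n$ is constant on its blocks. For resolved $x$, let $\hat x\in E_n$ consist of the partition into species and of the mean trait of each species. For other $x$, let $\hat x$ consist of $x$ and the partition into singletons.

The limit of $\hat X$ is the following Markov process on $E_n$, whose semigroup we denote by $\iP_t$.
\begin{itemize}
\item The blocks move as independent standard Brownian motions.
\item A block of size $m$ at position $y$ splits into two given nonempty sub-blocks, of sizes $j$ and $m-j$, at rate
\begin{equation}\label{eq:split}
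2\,b(y)\,\frac{j!\,(m-j)!}{(m+1)!}.
\end{equation}
\item For each $i\ne j$, at rate $\delta/2$, the index $i$ moves to the block and the position of $j$.
\end{itemize}
Let $\iC_n$ be the set of bounded functions $f$ on $E_n$ that are Lipschitz in $y$ and invariant under permutations of the indices. Write $\|f\|$ for the sum of the supremum norm and the Lipschitz constant.

\begin{theorem}\label{theo:finite}
Suppose that Assumptions~\ref{ass:phi} and~\ref{ass:scaling} hold with $V=0$, and let $X$ be the $n$-patch system. For all $t>0$ and $f\in\iC_n$, uniformly over resolved initial configurations $x$,
\[
\eP_x(X_t\text{ is resolved})\to1\qquad\text{and}\qquad \E_x\big[f(\hat X_t)\big]-\iP_tf(\hat x)\to0 .
\]
\end{theorem}

Summing \eqref{eq:split}, a species of $m$ patches splits at total rate $b(y)\frac{m-1}{m+1}$, and the size of a randomly chosen daughter is uniform on $\{1,\dots,m-1\}$. Splittings into three or more species do not occur in the limit. When $\psi=0$, the block sizes evolve as in an exchangeable fragmentation-coalescence process \cite{Ber04}.

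\section{Large number of patches and the macroevolutionary limit}\label{sec:large}

We now let $K\to\infty$ and allow selection. The object of interest is the trait distribution
\[
Z^K_t:=\frac1K\sum_{i=1}^K\delta_{X^i_t},
\]
with values in the space $\iM_1(\R^d)$ of probability measures, endowed with the weak topology.

\begin{defn}\label{def:species}
The \textsc{species process} $\xi$ consists of finitely many species, each with a trait $y_i\in\R^d$ and a range $p_i\ge0$, with $\sum_ip_i=1$. It starts from one species $(y_0,1)$ and evolves as follows.
\begin{itemize}
\item \textbf{Speciation.} At rate $b(y_i)$, species $(y_i,p_i)$ is replaced by $(y_i,Up_i)$ and $(y_i,(1-U)p_i)$, where $U$ is an independent uniform variable on $[0,1]$.
\item \textbf{Trait evolution.} With independent Brownian motions $B_i$,
\[
dy_i=p_i\,\nabla V(y_i)\,dt+dB_i .
\]
\item \textbf{Competition.} The ranges follow the Wright--Fisher diffusion
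\[
dp_i=\delta\,p_i\Big(V(y_i)-\sum_jp_jV(y_j)\Big)dt+dm_i ,
\]
where the $m_i$ are continuous martingales, orthogonal to the $B_j$, with $d\langle m_i,m_j\rangle=\delta p_i(\ind_{i=j}-p_j)\,dt$. A species is extinct once its range has reached $0$.
\end{itemize}
We set $Z_t:=\sum_ip_i(t)\,\delta_{y_i(t)}$.
\end{defn}

The number of species is dominated by a Yule process and $\nabla V$ has linear growth, so there is no explosion. Uniqueness in law is classical for $V=0$ and follows from Girsanov's theorem in general. The process $Z$ is continuous. As $d\ge3$, two lineages never meet after they have separated. Hence the atoms of $Z_t$ are the living species, and their trajectories draw the phylogeny.

An \emph{$n$-sample} of $\xi_t$ is obtained by drawing $n$ species independently with probabilities $p_i(t)$, and recording their traits and the partition by species. It is a random element of $E_n$.

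\begin{theorem}\label{theo:main}
Suppose that Assumptions~\ref{ass:phi} and~\ref{ass:scaling} hold, that $K\to\infty$, and that $X^i_0=y_0$ for all $i$.
\begin{enumerate}
\item[(i)] $Z^K$ converges in law to $Z$ in $\D([0,\infty),\iM_1(\R^d))$.
\item[(ii)] Fix $t>0$ and $n\ge1$, and let $x$ be the traits at time $t$ of $n$ distinct patches chosen uniformly at random. Then $x$ is resolved with probability tending to $1$, and $(Z^K,\hat x)$ converges in law to the pair formed by $Z$ and an $n$-sample of $\xi_t$.
\end{enumerate}
\end{theorem}

Part (ii) says that the atoms of the limit are species in the biological sense: gene flow is free within each of them and negligible between them. We spell out the theorem in four cases.

\paragraph{Case 1. The Yule--Brownian model.} If $\psi$, $\delta$ and $V$ vanish, the species form a binary branching Brownian motion with rate $1$. In the original units, the phylogeny is a Yule tree with speciation rate
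\[
\frac1T=\frac{6N\lambda_0}{K}\,h_\kappa(0).
\]
Given the tree, the traits are Gaussian, and the covariance of two species is $\sigma^2$ times the identity matrix times the length of their shared history. This is the model of \cite{Edw70}, and the trait model of \cite{Fel85}. The speciation rate does not depend on the range.

\paragraph{Case 2. A canonical diffusion for species.} In the original units, the trait of a species that occupies a fraction $p$ of the patches follows
\[
dx_t=\frac{pK(N-1)}2\,\sigma^2\nabla F(x_t)\,dt+\sigma\,dB_t .
\]
This is \eqref{eq:canon} with $N-1$ multiplied by the number of occupied patches. For $V(y)=-\beta|y|^2/2$ we get $dy=-\beta p\,y\,dt+dB$. So the Ornstein--Uhlenbeck model does appear, but its pull is proportional to the range and drops at each speciation, while its diffusion coefficient is the same for all species.

\paragraph{Case 3. Trait-dependent speciation.} A relative change $2\psi/\kappa$ in gene flow multiplies the speciation rate by $e^{-I\psi}$. Vanishingly small differences in dispersal thus produce differences of order one in speciation rates, of the kind postulated in \cite{Fit10}.

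\paragraph{Case 4. Extinction.} If $\delta>0$ and $V=\psi=0$, ranges drift neutrally and are broken at uniform points. This is a random fission model as in \cite{EH11}, with a fission rate that does not depend on abundance. If $V\neq0$, the same landscape drives both adaptation within species and selection between them.

\begin{remark}
The regime $\kappa\to\infty$ means $K\ll N\lambda_0R^2/\sigma^2$. Letting $K\to\infty$ with the other parameters fixed, as in \cite{LLMT}, gives $\kappa\to0$. For constant $F$, the migration term then cancels by symmetry, and the trait distribution solves the heat equation whatever $\phi$ is.
\end{remark}

\begin{remark}
The condition $d\ge3$ concerns the whole phenotype responsible for isolation. A scalar trait is covered as one of its coordinates. We do not treat $d\le2$, where Brownian motion is recurrent, nor local dispersal, nor frequency-dependent selection.
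\end{remark}

\section{Proofs}\label{sec:proofs}

Below, $c$ and $C$ denote positive constants that do not depend on $\kappa$, $K$ or the initial configuration. The terms $o(1)$ refer to $\kappa\to\infty$ and are uniform over the initial configurations under consideration.

\subsection{Proofs of Section~\ref{sec:time}}

Since $\phi$ is bounded, radial and integrable, Newton's theorem gives
\begin{equation}\label{eq:green}
\E_z\int_0^\infty\phi(|W_s|)\,ds\le C\min(1,|z|^{2-d}).
\end{equation}
Hence $h=h_k$ is positive, tends to $1$ at infinity and solves $\Delta h=k^2\phi h$. Regard it as a function of $r=|z|$. Then $r^{d-1}h'$ is nonnegative and nondecreasing, and $v:=h'/h$ solves
\begin{equation}\label{eq:riccati}
v'+v^2+\frac{d-1}{r}\,v=k^2\phi,\qquad v(0)=0 .
\end{equation}
We shall also need
\[
g(r):=r^{d-1}h(r)^2\int_r^\infty\frac{ds}{s^{d-1}h(s)^2}.
\]

\begin{lemma}\label{lem:ode}
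Let $r>0$ and $j=k\sqrt{\phi(r)}$. Then
\[
\frac{j^2r}{d+jr}\le v(r)\le k\min(1,Cr^{-3/2}),\qquad g(r)\le\min\Big(r,\frac{d+1}{j}\Big),\qquad |g'(r)|\le3 .
\]
\end{lemma}

\begin{proof}
The constant $k$ is a supersolution of \eqref{eq:riccati}. So is $Ckr^{-3/2}$ for large $C$, because $d-1>3/2$ and $\phi(r)\le Cr^{-3}$. On $[0,r]$, the function $s\mapsto j^2s/(d+js)$ is a subsolution, since the left side of \eqref{eq:riccati} is then
\[
j^2\,\frac{(js)^2+(d-1)js+d^2}{(d+js)^2}\le j^2\le k^2\phi(s).
\]
This proves the bounds on $v$.

As $h$ is nondecreasing, $g(r)\le r/(d-2)$. As $s^{d-1}h'(s)$ is nondecreasing,
\[
g(r)\le\frac{h(r)^2}{h'(r)}\int_r^\infty\frac{h'(s)}{h(s)^2}\,ds\le\frac1{v(r)} .
\]
Using the first bound if $jr\le1$ and the second otherwise gives $g(r)\le(d+1)/j$. Finally, $g'=(\frac{d-1}r+2v)g-1$ lies in $[-1,3]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:h}]
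On $(r-\eps,r]$, the function $s\mapsto k\sqrt{\phi(r-\eps)}+1/(s-r+\eps)$ is a supersolution of \eqref{eq:riccati}. Together with Lemma~\ref{lem:ode}, this gives $v(r)/k\to\sqrt{\phi(r)}$ as $k\to\infty$, with an integrable dominating function. Hence $-\log h_k(0)=\int_0^\infty v\sim Ik$.

By \eqref{eq:h}, the function $s\mapsto\log h_{\sqrt s}(0)$ is convex. It is equivalent to $-I\sqrt s$, so comparison with difference quotients shows that its derivative is equivalent to $-I/(2\sqrt s)$. Integrating from $\kappa^2$ to $\kappa^2+2\kappa c$ gives the second claim.
\end{proof}

\subsection{Proofs of Section~\ref{sec:finite}}

Throughout this subsection $V=0$. The \emph{lookdown} system with $n$ levels has the same Brownian motions as the $n$-patch system, but for $i<j$ it is always $j$ that copies $i$, at rate $q(X^i,X^j)+\delta$. Its first $m$ levels form a lookdown system, and its first level is a Brownian motion. The next lemma is a form of the results of \cite{DK96,EK19}.

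\begin{lemma}\label{lem:look}
Started from a uniform permutation of $x$, the lookdown system has at each time the law of a uniform permutation of the $n$-patch system started from $x$. Consequently, $m$ distinct patches chosen uniformly at time $t$ have the law of a uniformly permuted $m$-patch system started from $m$ distinct, uniformly chosen coordinates of $x$.
\end{lemma}

\begin{proof}
Let $Sf(x)$ be the average of $f$ over the permutations of $x$. Let $J$ and $J^\downarrow$ be the jump parts of the two generators, and let $\theta_{ji}x$ be $x$ with $x_j$ replaced by $x_i$. In $SJ^\downarrow f(x)$, the trait $x_i$ replaces $x_j$ for the half of the permutations that place $i$ before $j$. Since coordinates $i$ and $j$ of $\theta_{ji}x$ are equal, the average of $f$ over that half is $Sf(\theta_{ji}x)$. As $q$ is symmetric,
\[
SJ^\downarrow f(x)=\frac12\sum_{i\ne j}(q(x_i,x_j)+\delta)\big(Sf(\theta_{ji}x)-Sf(x)\big)=JSf(x).
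\]
The operators $J$ and $J^\downarrow$ are bounded, and $S$ commutes with the Brownian semigroup. Expanding the semigroups in powers of the jump parts proves the first claim. The second follows by restriction to the first $m$ levels.
\end{proof}

\paragraph{Local units.} In Lemmas~\ref{lem:exc}--\ref{lem:split} we take $\delta=0$, and we divide traits by $a$ and time by $a^2$. A macroscopic time $t$ becomes $t\Theta$, where
\begin{equation}\label{eq:Theta}
\Theta:=a^{-2},\qquad \kappa^2h_\kappa(0)\,\Theta=\tfrac13 .
\end{equation}
Close and far now mean at distance at most $w$ and at least $M$. In the lookdown system, $j$ copies $i<j$ at rate $k(X^i,X^j)^2\phi(|X^i-X^j|)$, where
\[
k(x,y)^2:=\kappa^2+2\kappa\,\psi\big(a(x+y)/2\big)\in[k_-^2,k_+^2],\qquad k_\pm^2:=\kappa^2\pm2\kappa\|\psi\|_\infty .
\]
Set $u:=\kappa^{-1}\log^3\kappa$. For $k\in[k_-,k_+]$, Lemma~\ref{lem:ode} and Proposition~\ref{prop:h} give
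\begin{equation}\label{eq:hbounds}
h_k(0)\le Ch_\kappa(0),\qquad\frac{h_k(0)}{h_k(w)}\le e^{-c\log^2\kappa},\qquad h_k(u)\le e^{ku}h_k(0)\to0,\qquad h_k(M)\to1 .
\end{equation}

A \emph{reset} is an event at which level $2$ copies level $1$. Let $D:=X^2-X^1$, let $\tau$ be the first time at which $|D|=M$, and let $\iS$ be the event that no reset occurs before $\tau$. A \emph{labelling} is a map $\ell:\{1,\dots,n\}\to\{1,2\}$ with $\ell_1=1$ and $\ell_2=2$. If it takes the value $1$ exactly $j$ times, put
\[
\varpi(\ell):=\frac{6\,j!\,(n-j)!}{(n+1)!}=\int_0^1 6p(1-p)\,p^{j-1}(1-p)^{n-j-1}\,dp .
\]
This defines a probability on labellings. Finally, let
\[
\iS_\ell:=\iS\cap\{\tau\le\kappa^7\}\cap\big\{|X^i_\tau-X^{\ell_i}_\tau|\le u/2\text{ for all }i\big\}.
\]

\begin{lemma}[The separating excursion]\label{lem:exc}
Start the lookdown system from $x$, with $x_1=x_2=y$ and $\diam(x)\le w$. Then
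\[
\eP_x(\iS)=h_\kappa(0)\big(b(ay)+o(1)\big),\qquad \eP_x(\iS_\ell)=h_\kappa(0)\big(b(ay)\,\varpi(\ell)+o(1)\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: change of measure.} For $k\in[k_-,k_+]$, let $\eQ_k$ be the law under which there are no resets, $X^1$ and $X^2$ have drifts $-\nabla\log h_k(D)$ and $\nabla\log h_k(D)$, and the levels $j\geq3$ follow the same rules as before. For free Brownian motions, $h_k(D_s)\exp(-k^2\int_0^s\phi(|D|))$ is a bounded martingale. By Girsanov's theorem, for any event $G$ determined by time $\tau$,
\begin{equation}\label{eq:htransform}
\eP_x(\iS\cap G)=\frac{h_k(0)}{h_k(M)}\,\eQ_k\Big[\exp\Big(-\int_0^\tau\big(k(X^1_s,X^2_s)^2-k^2\big)\phi(|D_s|)\,ds\Big);\,G\Big].
\end{equation}
Under $\eQ_k$, the midpoint of $X^1$ and $X^2$ is a multiple of a Brownian motion, and $|D|$ is a transient diffusion with generator $\partial_r^2+(\frac{d-1}r+2v)\partial_r$. Its speed density is $r^{d-1}h^2$, so its expected occupation density is $g$. By Lemma~\ref{lem:ode}, the mean of $\tau$ is at most $M^2/2=\kappa^6/2$. Therefore the event
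\[
G_0:=\big\{\tau\le\kappa^7,\ \ |X^1_s-y|+|X^2_s-y|\le\kappa^4\text{ for }s\le\tau\big\}
\]
has $\eQ_k$-probability $1-o(1)$.

Taking $k=k_-$ in \eqref{eq:htransform}, where the exponential is then at most $1$, gives $\eP_x(\iS\setminus G_0)=o(h_\kappa(0))$. From now on take $k=k(y,y)$ and write $\eQ=\eQ_k$. On $G_0$ the exponent in \eqref{eq:htransform} is $O(a\kappa^{12})=o(1)$. By Proposition~\ref{prop:h} and \eqref{eq:hbounds}, the prefactor is $h_\kappa(0)(b(ay)+o(1))$. This proves the first claim. For the second, it remains to show that $\eQ(\iS_\ell)\to\varpi(\ell)$.

\medskip
\emph{Step 2: every level stays near level $1$ or level $2$.} Give level $1$ the label $1$ and level $2$ the label $2$. Each level $j\ge3$ starts with label $1$ and inherits the label of every level that it copies. Let $\ell_j(s)$ be its label and $Y^j:=X^j-X^{\ell_j}$, so that $Y^1=Y^2=0$. When $j$ copies $i$, $Y^j$ jumps to $Y^i$. Between such jumps, $Y^j$ has generator $\Delta$ plus a drift of norm at most $k\le2\kappa$.

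Let $\chi(z):=\exp(\eps\sqrt{1+\kappa^2|z|^2})$ with $\eps:=1/(4d+12)$. Then $\Delta\chi+2\kappa|\nabla\chi|\le\kappa^2\chi/4$. While $|Y^j|\le u$, level $j$ copies level $\ell_j$ at rate at least $\kappa^2/2$, and this sends $Y^j$ to $0$. All copying rates are at most $2\kappa^2$. So the drift of $\chi(Y^j)$ is then at most
\[
\kappa^2\Big(-\frac14\chi(Y^j)+2\sum_{i<j}\chi(Y^i)\Big).
\]
Since $2\sum_{j>i}9^{-j}\le9^{-i}/4$, the drift of $\sum_{j\ge3}9^{-j}\chi(Y^j)$ is at most $C\kappa^2$ as long as $\max_j|Y^j|\le u$. By optional stopping, the probability that $\max_j|Y^j|$ reaches $u/2$ before time $\kappa^7$ is at most
\[
C\big(e^{\eps\kappa w}+\kappa^9\big)e^{-\eps\kappa u/2}\to0 .
\]
Hence $G_1:=G_0\cap\{\max_j|Y^j_s|<u/2\text{ for }s\le\tau\}$ has probability $1-o(1)$. On $G_1$, the event $\iS_\ell$ is the event $\ell(\tau)=\ell$. We must therefore show that the law of $\ell(\tau)$ tends to $\varpi$.

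\medskip
\emph{Step 3: the labels are eventually close to a time-changed Markov chain.} Let $\zeta:=\kappa^{-1/4}$, choose $r_*$ with $\phi(r_*)=\zeta$, and let $\rho:=\zeta/(2\|\phi'\|_\infty)$. Then $c\le r_*\le C\kappa^{1/4}$, and $\zeta/2\le\phi\le3\zeta/2$ on $[r_*-\rho,r_*+\rho]$. Let $\tau_*<\tau$ be the first time at which $|D|=r_*$.

Realize the copying events of the levels $j\ge3$ with Poisson measures on $\R_+^2$, one for each pair $i<j$, independent of $(X^1,X^2)$. At an atom $(s,z)$, level $j$ copies $i$ if $z$ is below the current rate. Define auxiliary labels $\tilde\ell$ from time $\tau_*$ on. They start from $\ell(\tau_*)$ and use the same atoms, but with the rate $k^2\phi(|D_s|)$ for every pair.

Copying changes a label only if the two labels differ. In that case, on $G_1$, the distance $|X^i-X^j|$ is within $u$ of $|D|$, and $k(X^i,X^j)^2$ is within $Ca\kappa^5$ of $k^2$. Thus $\ell(\tau)=\tilde\ell(\tau)$ on $G_1$, unless some atom with $\tau_*\le s\le\tau\wedge\kappa^7$ satisfies
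\begin{equation}\label{eq:band}
k^2\phi(|D_s|+u)-Ca\kappa^5\le z\le k^2\phi\big((|D_s|-u)_+\big)+Ca\kappa^5 .
\end{equation}
The function $r\mapsto\int_r^\infty s^{1-d}h(s)^{-2}ds$ is a scale function of $|D|$, with logarithmic derivative $-1/g$. So the probability that $|D|$ returns to $r_*-\rho$ after $\tau_*$ is
\[
\exp\Big(-\int_{r_*-\rho}^{r_*}\frac{dr}{g(r)}\Big)\le\exp(-c\kappa\zeta^{3/2})\to0 .
\]
Outside this event, the expected number of atoms in \eqref{eq:band} is at most $Ca\kappa^{12}$ plus
\begin{align*}
C\kappa^2\int_{r_*-\rho}^\infty\big(\phi(r-u)-\phi(r+u)\big)g(r)\,dr
&\le C\kappa^2u\int_{r_*-\rho-u}^\infty|\phi'(s)|\big(g(s)+3u\big)\,ds\\
&\le C\big(\kappa u\sqrt\zeta+\kappa^2u^2\zeta\big).
\end{align*}
Here we used Fubini's theorem, the bounds $|g'|\le3$ and $g\le C/(\kappa\sqrt\phi)$, and $\phi(r_*-\rho-u)\le2\zeta$. The last expression tends to $0$. Hence $\eQ(\ell(\tau)=\tilde\ell(\tau))\to1$.

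\medskip
\emph{Step 4: this chain reaches equilibrium.} Condition on the path of $(X^1,X^2)$ and on $\ell(\tau_*)$. Then $\tilde\ell(\tau)$ is the state at time
\[
\Lambda:=\int_{\tau_*}^\tau k^2\phi(|D_s|)\,ds
\]
of the chain in which each level $j\ge3$ takes the label of each $i<j$ at rate $1$. The drift of $D$ has norm at most $2k$, and $k\rho\to\infty$. So with probability $1-o(1)$, $D$ moves by less than $\rho$ during the time $\rho/(4k)$ that follows $\tau_*$. Then $\Lambda\ge c\kappa\zeta^2\to\infty$.

The chain is finite, irreducible and independent of $\kappa$, so it suffices to check that $\varpi$ is stationary. Suppose that $\ell$ gives the labels $1$ and $2$ to $m_1$ and $m_2$ of the levels $j\ge3$. Then $\varpi(\ell)$ is proportional to $(m_1+1)!\,(m_2+1)!$, and the chain leaves $\ell$ at rate $m_1m_2+m_1+m_2$. The $i$-th lowest of the $m_1$ levels with label $1$ has $i$ levels with label $1$ below it, and similarly for label $2$. Thus the flux into $\ell$, divided by $\varpi(\ell)$, is
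\[
\frac{m_1(m_1+1)}2\cdot\frac{m_2+2}{m_1+1}+\frac{m_2(m_2+1)}2\cdot\frac{m_1+2}{m_2+1}=m_1m_2+m_1+m_2 . \qedhere
\]
\end{proof}

\begin{lemma}[Two patches]\label{lem:pair}
In the lookdown system, the following hold uniformly in $t\in[a,1]$.
\begin{enumerate}
\item[(a)] For any initial configuration, $\eP(w<|D_{t\Theta}|<M)=o(1)$.
\item[(b)] If $|D_0|\le u$ and $X^1_0=y$, then $\eP(|D_{t\Theta}|>w)\le\frac13b(ay)\,t+Ct^{3/2}+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The contribution of paths without a reset is at most $\sup_z\eP_z(|W_{t\Theta}|<M)\le C(M\sqrt a)^d$. For the other paths, decompose according to the last reset. Their contribution is at most
\[
k_+^2\int_0^\infty\E_0\Big[e^{-k_-^2\int_0^s\phi(|W|)};\ w<|W_s|<M\Big]ds\le k_+^2\,\frac{h_{k_-}(0)}{h_{k_-}(w)}\,CM^2 .
\]
Indeed, $W$ must first reach the sphere of radius $w$, and its expected total time in the ball of radius $M$ is at most $CM^2$. By \eqref{eq:hbounds}, the bound tends to $0$.

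(b) By (a), it is enough to bound $\eP(|D_{t\Theta}|\ge M)$. The probability that $|D|$ reaches $M$ before the first reset is at most $h_{k_-}(u)/h_{k_-}(M)=o(1)$. Otherwise, some reset before time $t\Theta$ is followed by the event $\iS$. By the compensation formula, Lemma~\ref{lem:exc} and \eqref{eq:Theta}, the expected number of such resets is at most
\[
k_+^2h_\kappa(0)\int_0^{t\Theta}\big(\E\,b(aX^1_s)+o(1)\big)ds=\frac13\int_0^t\E\,b(ay+B_s)\,ds+o(1).
\]
Since $b$ is Lipschitz, this gives the claim.
\end{proof}

\begin{lemma}[Distant groups]\label{lem:groups}
Let $x$ be divided into groups of diameter at most $u$, at mutual distances at least $M/2$. Consider either the $n$-patch system or the lookdown system, started from $x$.
\begin{enumerate}
\item[(a)] It can be coupled with the system in which copying between groups is suppressed, so that with probability $1-o(1)$ no such copying occurs and the two coincide forever.
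\item[(b)] Uniformly in $t\in[a,1]$, with probability $1-o(1)$, $X_{t\Theta}$ is resolved and members of different groups are far. With probability at least $1-Ct-o(1)$, its species are exactly the groups.
\end{enumerate}
\end{lemma}

\begin{proof}
In the suppressed system the groups are independent. The law of its lookdown version is at most $n!$ times the law obtained by first permuting each group uniformly. So Lemma~\ref{lem:look} bounds, in both versions, any nonnegative sum over pairs at a fixed time. Up to a constant factor, a pair from different groups may be replaced by two independent Brownian motions, and a pair from the same group by a two-level lookdown system.

By \eqref{eq:green}, the expected time integral of the rates between groups is then at most $C\kappa^2M^{2-d}=o(1)$. This proves (a). Two independent Brownian motions are far at time $t\Theta$, except with probability $C(M\sqrt a)^d$. Applying Lemma~\ref{lem:pair} to the pairs within each group gives (b).
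\end{proof}

For a partition $\pi$ of $\{1,\dots,n\}$ with two blocks, of sizes $j$ and $n-j$, let $r(\pi):=2\,j!\,(n-j)!/(n+1)!$. Let $r(\pi):=0$ if $\pi$ has three or more blocks.

\begin{lemma}[One species]\label{lem:split}
Start the lookdown system from a uniform permutation of $x$, where $\diam(x)\le w$ and $x_1=y$. For fixed $\eta\in(0,1]$ and any partition $\pi$ with at least two blocks,
\[
\big|\eP(X_{\eta\Theta}\text{ is resolved with partition }\pi)-\eta\,b(ay)\,r(\pi)\big|\le C\eta^{3/2}+o(1).
\]
\end{lemma}

\begin{proof}
By exchangeability we may assume that $\pi$ separates $1$ from $2$. Suppose first that it has two blocks, and let $\ell$ be the corresponding labelling, so that $r(\pi)=\varpi(\ell)/3$. For $s\in[a\Theta,(\eta-2a)\Theta]$, consider the event on which all of the following happen:
\begin{itemize}
\item a reset occurs at time $s$, and $\diam(X_{s-})\le w$;
\item the process shifted by $s$ realizes $\iS_\ell$;
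\item afterwards no copying occurs between the two blocks, and $X_{\eta\Theta}$ is resolved with partition $\pi$.
\end{itemize}
On this event, $s$ is the last reset before $\eta\Theta$. These events are therefore disjoint.

At the end of the excursion $\iS_\ell$, the blocks have diameter at most $u$ and are at distance at least $M/2$. The remaining time is at least $2a\Theta-\kappa^7\ge a\Theta$. By Lemma~\ref{lem:groups}, the third item has conditional probability at least $1-C\eta-o(1)$. The same lemma gives $\eP(\diam(X_s)>w)\le C\eta+o(1)$. By the compensation formula and Lemma~\ref{lem:exc}, the probability in the statement is at least
\[
(1-C\eta-o(1))\,k_-^2\,\phi(w)\,h_\kappa(0)\int_{a\Theta}^{(\eta-2a)\Theta}\E\Big[\ind_{\diam(X_s)\le w}\big(b(aX^1_s)\varpi(\ell)-o(1)\big)\Big]ds .
\]
Since $\E|b(aX^1_s)-b(ay)|\le C\sqrt\eta+o(1)$, we obtain from \eqref{eq:Theta} the lower bound
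\[
\tfrac13\,\eta\,b(ay)\,\varpi(\ell)-C\eta^{3/2}-o(1).
\]

Now sum over the labellings. The main terms add up to $\eta\,b(ay)/3$. By Lemma~\ref{lem:pair}(b), this is also an upper bound, up to the same errors, on the total probability of the partitions that separate $1$ from $2$. Hence each lower bound is sharp, and the partitions with three or more blocks have probability at most $C\eta^{3/2}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:finite}]
We return to macroscopic units. First, $\iP_s$ preserves $\iC_n$, and
\begin{equation}\label{eq:lip}
\|\iP_sf\|\le C(1+s)\|f\| .
\end{equation}
To see this, run two copies from $(y,\pi)$ and $(y',\pi)$ with the same Brownian increments, and with the same jumps for as long as possible. Their distance in the maximum norm does not increase. Their jump rates differ by at most $C|y-y'|$, so the coupling fails before time $s$ with probability at most $Cs|y-y'|$.

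Suppose that $\delta=0$. The first claim of the theorem follows from Lemma~\ref{lem:groups}(b) and the Markov property. For the second, let $x$ be resolved, write $\hat x=(y,\pi)$, and fix $\eta\in(0,1]$. By Lemmas~\ref{lem:groups}(a) and~\ref{lem:look}, when computing $\E_xf(\hat X_\eta)$ we may replace the species by independent lookdown systems with uniformly permuted initial states. Let $B^\pi$ be the vector whose coordinates in each block are the Brownian increment of the lowest level of that block.

Let $H$ be the event that $X_\eta$ is resolved with partition $\pi$. On $H$, the traits in $\hat X_\eta$ are $y+B^\pi_\eta+o(1)$. We have $\eP(H^c)\le C\eta+o(1)$, and by independence two different blocks split with probability at most $C\eta^2+o(1)$. Each coordinate of $X_\eta$ has the law of a Brownian motion at time $\eta$. So H\"older's inequality, with fourth moments, gives
\[
\E\big[|X_\eta-y|+|B^\pi_\eta|;\,H^c\big]\le C\eta^{5/4}+o(1).
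\]
Let $r(y,\pi,\pi')$ denote the splitting rates \eqref{eq:split}. Applying Lemma~\ref{lem:split} to each block, we get
\[
\E_xf(\hat X_\eta)=\E f(y+B^\pi_\eta,\pi)+\eta\sum_{\pi'}r(y,\pi,\pi')\big(f(y,\pi')-f(y,\pi)\big)+O\big(\eta^{5/4}\|f\|\big)+o(1).
\]
The same expansion holds for $\iP_\eta f(y,\pi)$, by the same argument. Hence
\[
\limsup_{\kappa\to\infty}\ \sup_{x\text{ resolved}}\big|\E_xf(\hat X_\eta)-\iP_\eta f(\hat x)\big|\le C\eta^{5/4}\|f\| .
\]
Take $\eta=t/m$ and apply this to the functions $\iP_{i\eta}f$, $0\le i<m$. The configurations at the times $i\eta$ are resolved with probability $1-o(1)$. By the Markov property and \eqref{eq:lip}, the errors add up to at most $C(1+t)\,t\,\eta^{1/4}\|f\|$. Letting $m\to\infty$ settles the case $\delta=0$.

If $\delta>0$, both processes are obtained from those with $\delta=0$ by inserting, at the times of an independent Poisson process of rate $\delta n(n-1)/2$, a copying event for a uniformly chosen ordered pair. Such an event keeps a configuration resolved and commutes with $x\mapsto\hat x$ up to $O(aw)$. Averaging over the pair preserves $\iC_n$. Condition on the Poisson times and apply the case $\delta=0$ on each interval between them. Dominated convergence concludes.
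\end{proof}

\subsection{Proofs of Section~\ref{sec:large}}

We prove Theorem~\ref{theo:main} in three steps. In the first two, the dynamics are neutral, that is, $V=0$. For $f\in\iC_n$, let $\Phi_f(\xi)$ be the mean of $f$ over an $n$-sample of $\xi$. Let $\Phi^K_f(X)$ be the average of $f(\hat x)$ over all $x$ formed by $n$ distinct patches of $X$.

\paragraph{Step 1: finite-dimensional distributions.} We first check that
\begin{equation}\label{eq:dual}
\E\big[\Phi_f(\xi_{s+t})\,\big|\,\xi_r,\ r\le s\big]=\Phi_{\iP_tf}(\xi_s).
\end{equation}
Write $\Phi_f$ as a sum, over $n$-tuples of species, of the monomial $p_{i_1}\cdots p_{i_n}$ times a value of $f$. Apply the generator of $\xi$, for smooth $f$.
\begin{itemize}
\item The Brownian motions move the blocks of the sample independently.
\item When a species splits, a block of size $m$ drawn from it is divided into two given sub-blocks with probability $2\int_0^1p^j(1-p)^{m-j}dp=2\,j!\,(m-j)!/(m+1)!$.
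\item The Wright--Fisher generator maps $p_{i_1}\cdots p_{i_n}$ to
\[
\frac\delta2\sum_{l\ne l'}p_{i_l}\big(\ind_{i_l=i_{l'}}-p_{i_{l'}}\big)\prod_{m\ne l,l'}p_{i_m},
\]
which corresponds to $l'$ copying $l$ at rate $\delta/2$.
\end{itemize}
So the law of an $n$-sample solves the forward equation of $\iP_t$. The generator of $\iP_t$ is a bounded perturbation of a Brownian one, so this equation has a unique solution, and \eqref{eq:dual} follows.

By Lemma~\ref{lem:look} and Theorem~\ref{theo:finite}, the fraction of unresolved $n$-tuples at a fixed time tends to $0$ in $L^1$. The same two results give
\[
\E\big[\Phi^K_f(X_{s+t})\,\big|\,X_r,\ r\le s\big]-\Phi^K_{\iP_tf}(X_s)\to0\quad\text{in }L^1 .
\]
For $f\in\iC_n$ and $f'\in\iC_{n'}$, let $f\otimes f'\in\iC_{n+n'}$ be the symmetrization of the product of $f$ on the first $n$ indices and $f'$ on the others. Then $\Phi_f\Phi_{f'}=\Phi_{f\otimes f'}$. Also $\Phi^K_f\Phi^K_{f'}-\Phi^K_{f\otimes f'}\to0$ in $L^1$ at each fixed time, since two independent samples overlap with probability $O(1/K)$. Finally, $\Phi^K_f(X_0)=\Phi_f(\xi_0)$.

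By induction on the number of times, all joint moments of the bounded variables $\Phi^K_f(X_t)$ converge to those of the $\Phi_f(\xi_t)$. These variables therefore converge jointly in law. The case $n=1$ gives the finite-dimensional convergence of $Z^K$ to $Z$.

\paragraph{Step 2: tightness.} Let $f$ be a $C^2$ function on $\R^d$ with polynomially growing derivatives. Since $q$ is symmetric, copying contributes no drift, and
\begin{equation}\label{eq:mart}
\iM^{K,f}_t:=\langle Z^K_t,f\rangle-f(y_0)-\frac12\int_0^t\langle Z^K_s,\Delta f\rangle\,ds
\end{equation}
is a martingale. In particular $\langle Z^K_t,|\cdot|^4\rangle$ is a submartingale. By Jensen's inequality and Lemma~\ref{lem:look}, its second moment is at most $\E|y_0+B_t|^8$. Doob's inequality gives
\begin{equation}\label{eq:mom}
\sup_K\E\Big[\sup_{s\le t}\langle Z^K_s,|\cdot|^4\rangle^2\Big]<\infty ,
\end{equation}
which implies compact containment.

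For $f\in C^2_b$, the predictable quadratic variation of $\iM^{K,f}$ grows at rate at most $C(1+Q_s)$, where
\[
Q_s:=\frac1{K^2}\sum_{i\ne j}q(X^i_s,X^j_s)\,|X^i_s-X^j_s|^2 .
\]
Since $\phi(r)\le Cr^{-d}$, the far pairs contribute at most $C\kappa^2M^{2-d}=o(1)$ to $Q_s$. For the other pairs, use
\[
\omega(z):=(aM)^2\big(1-e^{-|z|^2/(aM)^2}\big).
\]
It satisfies $0\le\omega\le(aM)^2$ and $\Delta\omega\le2d$, and $\omega(z)\ge|z|^2/2$ for $|z|\le aM$. In the drift of $K^{-2}\sum_{i\ne j}\omega(X^i-X^j)$, the terms that involve a third patch cancel by symmetry. This drift therefore equals
\[
\frac1{K^2}\sum_{i\ne j}\Big(\Delta\omega(X^i-X^j)-\big(q(X^i,X^j)+\delta\big)\,\omega(X^i-X^j)\Big).
\]
Hence, for every bounded stopping time $S$ and every $\eta>0$,
\[
\E\int_S^{S+\eta}Q_s\,ds\le C\eta+2(aM)^2 .
\]
As $aM\to0$, Aldous' criterion \cite[Theorem VI.4.5]{JS03} shows that $\langle Z^K,f\rangle$ is tight. Together with compact containment, this implies that $Z^K$ is tight \cite{Jak86}. By Step 1, $Z^K$ converges in law to $Z$, jointly with any finite family of the variables $\Phi^K_f(X_t)$. This proves the theorem for $V=0$.

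\paragraph{Step 3: selection.} Let $V$ be as in Assumption~\ref{ass:scaling}. We keep working under the neutral law. Put $s_{ij}:=(V(X^j)-V(X^i))/K$, evaluated at left limits. Let $\widetilde\Pi_{ij}$ be the compensated counting process of the events at which $i$ copies $j$. By \eqref{eq:rate} and Girsanov's theorem, the law with selection has, up to time $t$, the density $\iE(\iN^K)_t$. Here $\iE$ is the stochastic exponential and
\[
\iN^K_t:=\frac1K\sum_i\int_0^t\nabla V(X^i_s)\cdot dB^i_s+\sum_{i\ne j}\int_0^t\big(A(s_{ij})-1\big)\,d\widetilde\Pi_{ij}.
\]
Replacing $A(s_{ij})-1$ by $s_{ij}$ gives exactly the martingale $\iM^K:=\iM^{K,V}$ of \eqref{eq:mart}, which is a functional of $Z^K$.

The function $V$ grows at most quadratically. By \eqref{eq:mom} and Step 2, $\sup_{s\le t}|\iM^K_s|$ is bounded in $L^2$, and $(Z^K,\iM^K)$ converges in law to $(Z,\iM)$, where
\[
\iM_t:=\langle Z_t,V\rangle-V(y_0)-\frac12\int_0^t\langle Z_s,\Delta V\rangle\,ds .
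\]
This limit is continuous, so the largest jump $\jmath_K$ of $\iM^K$ on $[0,t]$ tends to $0$ in probability.

We use the following result \cite[Section VI.6]{JS03}. If local martingales converge in law in the Skorohod space, and their largest jumps on each bounded interval are bounded in $L^1$, then they converge jointly with their quadratic variations. So $[\iM^K]$ converges to $[\iM]$. This convergence is joint with that of all the preceding variables, because $[\iM]$ is a function of $\iM$.

Since $|A(s)-1-s|\le C\min(s^2,|s|)$, we have
\[
[\iN^K-\iM^K]_t\le C\min(1,\jmath_K^2)\,[\iM^K]_t .
\]
As $[\iM^K]_t$ is bounded in $L^1$, the square root of the left side tends to $0$ in $L^1$. By Davis' inequality, $\iN^K_t-\iM^K_t\to0$ in $L^1$. Also $[\iN^K]_t-[\iM^K]_t\to0$ in probability. On the event that $\jmath_K$ is small,
\[
\log\iE(\iN^K)_t=\iN^K_t-\tfrac12[\iN^K]_t+O\big(\jmath_K[\iN^K]_t\big).
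\]
Therefore $\iE(\iN^K)_t$ converges in law to $\iE(\iM)_t$, jointly with $Z^K$ and the variables $\Phi^K_f$.

It remains to identify the effect of this density. Splittings do not change $Z$, so It\^o's formula for the neutral species process gives
\[
d\iM=\sum_ip_i\nabla V(y_i)\cdot dB_i+\sum_iV(y_i)\,dm_i .
\]
Consequently
\[
d\langle B_i,\iM\rangle=p_i\nabla V(y_i)\,dt,\qquad d\langle m_i,\iM\rangle=\delta p_i\Big(V(y_i)-\sum_jp_jV(y_j)\Big)dt .
\]
These are the drifts of Definition~\ref{def:species}. The splitting mechanism is unaffected because $\iM$ is continuous. The process with these drifts does not explode, so the usual localization shows that $\iE(\iM)_t$ has mean $1$ and is the density, up to time $t$, of the species process with selection.

The variables $\iE(\iN^K)_t$ are nonnegative, have mean $1$, and converge in law to a variable of mean $1$. They are thus uniformly integrable. We may then pass to the limit in the expectation of $\iE(\iN^K)_t$ times any bounded continuous function of $(Z^K_s)_{s\le t}$ and of finitely many $\Phi^K_f(X_s)$, $s\le t$. Uniform integrability also shows that an $n$-tuple of sampled patches is still resolved with probability tending to $1$. This proves (i) and (ii). \qed

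\end{document}
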